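\documentclass[10pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\MM}{\mathfrak M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\rhobar}{\overline\rho}
\newcommand{\Thetabar}{\overline\Theta}
\newcommand{\Rps}{R^{\mathrm{ps}}_{\overline\Theta}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Hom}{Hom}
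\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\FG}{FG}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Noetherianity of $G$-pseudodeformation rings and torsion primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F80; Secondary 14L30, 20G15}
\keywords{Pseudocharacter, deformation theory, torsion prime, complete reducibility}

\begin{abstract}
Let $\rhobar$ be a $G$-completely reducible mod $p$ representation of a profinite group $\Gamma$ such that $H^1(\Gamma,\Lie G)$ is finite-dimensional. We show that the universal deformation ring of its $G$-pseudocharacter is noetherian if $G$ is connected and $p$ is not a torsion prime of $G$, leaving out only factors $E_7$ for $p=5,7$ and $E_8$ for $p=7$. We construct counterexamples at every torsion prime of every simply connected group. We also give two noetherianity criteria which hold for all $p$ and all possibly disconnected reductive groups.
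\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\mathcal O$ be the ring of integers of a $p$-adic field, $\kappa$ its residue field and $k$ an algebraic closure of $\kappa$. Let $G$ be a generalized reductive $\mathcal O$-group scheme, that is, a smooth affine group scheme with $G^0$ reductive and $G/G^0$ finite, and put $\g=\Lie G_k$. Let $\Gamma$ be a profinite group and $\Thetabar$ a continuous $\kappa$-valued $G$-pseudocharacter in the sense of V.~Lafforgue \cite{Laf}. It comes from a continuous $G$-completely reducible representation $\rhobar:\Gamma\to G(k)$. The framed deformation ring of $\rhobar$ is noetherian exactly when
\begin{equation}\label{fin}
\dim_k H^1(\Gamma,\g)<\infty. \tag{F}
\end{equation}
This paper asks whether \eqref{fin} also makes the universal deformation ring $\Rps$ of $\Thetabar$ noetherian.

For $\GL_d$ the answer is yes, by work of Chenevier \cite{Che} and Wang-Erickson \cite[Proposition 3.2]{WE}. For general $G$, Quast \cite[Theorem 5.7]{Qua} proved that $\Rps$ is noetherian if $\Gamma$ is topologically finitely generated. Pa\v{s}k\=unas and Quast \cite{PQ} weakened this to Mazur's condition $\Phi_p$, which amounts to the finiteness of $H^1(\Gamma,N)$ for \emph{all} finite $\F_p[\Gamma]$-modules $N$. A criterion involving a single cohomology group is \cite[Corollary 5.11]{Qua}. It requires a representation $\iota:G\to\GL_d$ with $p>d$ which induces surjections on all rings of invariants, and it assumes finiteness of $H^1(\Gamma,\ad\iota(\rhobar))$.

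We show that the answer is governed by the torsion primes of $G$. For connected $G$ these are the divisors of $|\pi_1(G^{\der})|$, together with the following primes for each simple factor \cite{Ste}: none for $A_n$ and $C_n$; the prime $2$ for $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and $G_2$; the primes $2,3$ for $F_4,E_6,E_7$; and $2,3,5$ for $E_8$.

\begin{maintheorem}[Section \ref{secproof}]\label{A}
Let $G$ be connected and suppose that $p$ is not a torsion prime of $G$. If $p\in\{5,7\}$, suppose that $G$ has no factor of type $E_7$ or $E_8$. Then \eqref{fin} implies that $\Rps$ is noetherian.
\end{maintheorem}

Thus for $p\ge11$ the only condition on a connected group is $p\nmid|\pi_1(G^{\der})|$. Condition \eqref{fin} is also necessary when the scheme-theoretic centralizer of $\rhobar$ is the center, by \cite[Theorem 4.10]{BHKT}. At torsion primes the implication is false.

\begin{maintheorem}[Section \ref{sectorsion}]\label{B}
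Let $G$ be a split connected reductive group over $\mathbb Z_p$. Assume one of the following.
\begin{enumerate}
\item $G^{\der}$ is simply connected and $p$ is a torsion prime of $G$.
\item $G=(\SL_p\times\SL_p)/\mu_p$, with $\mu_p$ embedded diagonally.
\end{enumerate}
Then there are a finite field $\kappa$, a profinite group $\Gamma$ and a $G$-completely reducible $\rhobar:\Gamma\to G(\kappa)$ satisfying \eqref{fin} for which $\Rps$ is not noetherian.
\end{maintheorem}

Consequently, for a simply connected simple group, \eqref{fin} always implies noetherianity \emph{if and only if} $p$ is not a torsion prime, with the possible exception of the three pairs $(E_7,5)$, $(E_7,7)$ and $(E_8,7)$. We do not decide these pairs. They are covered, like all other groups and primes, under a further assumption on $\rhobar$.

\begin{maintheorem}[Theorems \ref{JH} and \ref{linred}]\label{C}
Let $G$ be generalized reductive and $p$ arbitrary. Then $\Rps$ is noetherian in each of the following cases.
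\begin{enumerate}
\item $H^1(\Gamma,S)$ is finite-dimensional for every Jordan--H\"older factor $S$ of $\g$.
\item \eqref{fin} holds and the scheme-theoretic centralizer of $\rhobar$ in $G^0_k$ is linearly reductive. The latter is automatic if $G$ is connected and $\rhobar$ is $G$-irreducible.
\end{enumerate}
\end{maintheorem}

Two difficulties arise in Theorem \ref{A}. A tangent vector of $\Rps$ need not come from a representation. Moreover, continuity is imposed on one invariant at a time, so we do not know beforehand that a tangent vector factors through a finite quotient of $\Gamma$. For classical groups we use Cayley--Hamilton identities in the manner of \cite{Che,WE}, together with an identity for constituents of multiplicity one. For exceptional groups we pass to an \'etale slice as in \cite{BR} and prove a Nakayama lemma for covariants by means of the Nagata--Higman theorem. Theorem \ref{B} rests on a map of spaces of pseudocharacters in characteristic $p$ which is constructed from invariants and not from a homomorphism of groups.

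\textbf{Organization of the paper.} In Section \ref{sectangent} we describe the tangent space of $\Rps$. Section \ref{secgeneral} proves Theorem \ref{C}. Classical and exceptional groups are treated in Sections \ref{secclassical} and \ref{secexceptional}, and the counterexamples are constructed in Section \ref{sectorsion}.

\textbf{Conventions.} The field $k$ is discrete, and from now on $G$ usually stands for $G_k$. We put $\Delta=\rhobar(\Gamma)$ and $K=\ker\rhobar$, and write $Z$ for the scheme-theoretic centralizer of $\Delta$ in $G^0$. Homomorphisms out of profinite groups are continuous unless stated otherwise, and $\FG(m)$ is the free group on $m$ letters. We abbreviate ``$G$-completely reducible'' to ``$G$-cr''. Tuples generating a $G$-cr subgroup have closed orbits \cite[Lemma 3.4]{Qua}. For connected $G$ we use the following facts from \cite[\S\S2--3]{BMR}. Normal subgroups and reduced centralizers of $G$-cr subgroups are $G$-cr, hence reductive. Complete reducibility is compatible with products and central isogenies. A subgroup of a Levi subgroup, or of the connected fixed group of an automorphism of order prime to $p$, is completely reducible there if and only if it is $G$-cr.

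\section{The tangent space of $\Rps$}\label{sectangent}

\subsection{Continuous linear forms}
By \cite[Theorem 3.19]{Qua} and its proof, the $G$-pseudocharacters of the abstract group $\Gamma$ over $k$-algebras are represented by
$$B=\colim_{\FG(m)\to\Gamma}k[G^m]^{G^0}.$$
The index category has binary coproducts. Hence colimits over it commute with finite products, and colimits of rings and modules are computed on underlying sets. We write $f(\gamma)\in B$ for the element given by $f\in k[G^m]^{G^0}$ and $\gamma\in\Gamma^m$. Let $\m\subset B$ be the maximal ideal of $\Thetabar$. A linear form $D:B\to k$ is \emph{continuous} if $\gamma\mapsto D(f(\gamma))$ is locally constant for every $f$. Let $\cT$ be the space of continuous forms which kill $k+\m^2$.

\begin{lemma}\label{tangent}
$\Rps$ is noetherian if and only if $\dim_k\cT<\infty$.
\end{lemma}

\begin{proof}
By \cite[Propositions 3.21 and 5.6]{Qua} the ring is noetherian if and only if the analogous space $\cT_\kappa$ over $\kappa$ is finite-dimensional. We have $\cT_\kappa\otimes k\subseteq\cT$. Conversely, composing $D\in\cT$ with $\kappa$-linear maps $k\to\kappa$ gives elements of $\cT_\kappa$. So $D$ vanishes on the common kernel of $\cT_\kappa$, which has finite codimension if $\cT_\kappa$ is finite-dimensional.
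\end{proof}

In particular we may enlarge $\kappa$. Call a finite-dimensional $k[\Delta]$-module $N$ \emph{$H^1$-finite} if $\dim H^1(\Gamma,N)<\infty$. By inflation and restriction this is equivalent to $\dim\Hom_\Gamma(K,N)<\infty$. The property passes to submodules, extensions and Galois conjugates.

Choose $h=(h_1,\dots,h_r)\in\Gamma^r$ whose image $\bar h$ generates $\Delta$, and let $H$ be the abstract group generated by $h$. Given an $H^1$-finite module $N$, we can enlarge $h$ so that
\begin{equation}\label{detect}
\text{no nonzero element of $\Hom_\Gamma(K,N)$ vanishes on $K\cap H$.}
\end{equation}
We say that $D\in\cT$ \emph{vanishes on $H$} if $D(f(h))=0$ for all $f\in k[G^r]^{G^0}$. This algebra is finitely generated, so such $D$ form a subspace of finite codimension.

\subsection{Completions}
Let $\cJ$ be the following category. Its objects are the tuples $y\in K^n$, $n\ge0$. Each defines a map $(h,y):\FG(r+n)\to\Gamma$. Morphisms are homomorphisms of these free groups over $\Gamma$ which fix the first $r$ letters. Again there are binary coproducts. Every $\gamma\in\Gamma^m$ can be written as $\gamma_i=y_iv_i(h)$ with $y_i\in K$ and words $v_i$, and this expression is initial among all expressions of $\gamma$ by words in some $(h,y')$. Therefore $B=\colim_{\cJ}k[G^{r+n}]^{G^0}$.

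By a \emph{system} we mean a functor $y\mapsto A_n$ from $\cJ$ to local $k$-algebras with residue field $k$ whose value on $y\in K^n$ depends only on $n$. Let $A$ be its colimit, $\MM$ the kernel of $A\to k$, and $a(y)\in A$ the image of $a\in A_n$. A linear form $\lambda$ on $A$ is \emph{continuous} if all maps $y\mapsto\lambda(a(y))$ are locally constant. The completions $\widehat B_n$ of $k[G^{r+n}]^{G^0}$ at $(\bar h,1,\dots,1)$ form a system. For this system $\cT$ is the space of continuous forms killing $k+\MM^2$.

\begin{lemma}\label{forms}
Let $A$ be the colimit of a system.
\begin{enumerate}
\item If the space of continuous forms on $A/\MM^2$ is finite-dimensional, so is that on $A/\MM^N$ for every $N$.
\item Let a finite group $\Lambda$ of order prime to $p$ act on the system. Averaging extends a continuous form on $A^\Lambda$ killing $(\MM^\Lambda)^2$ to a continuous form on $A$ killing $\MM^{2|\Lambda|}$.
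\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\MM'\subseteq\MM$ be the common kernel of the continuous forms on $A/\MM^2$. If $\lambda$ is continuous, so is $\lambda(a\,\cdot\,)$ for $a\in A$. So if $\lambda$ kills $\MM^{N+1}$, the multilinear form $\lambda(a_1\cdots a_N)$ on $\MM$ factors through the finite-dimensional space $(\MM/\MM')^{\otimes N}$. Now use induction on $N$.

(2) This follows from the inclusion $\MM^{|\Lambda|}\subseteq\MM^\Lambda A$, see \cite{Fog}.
\end{proof}

\begin{lemma}\label{isogeny}
Let $\tilde G\to G$ be a central isogeny of connected groups whose kernel $\mu$ has order prime to $p$. Put $\tilde\Gamma=\Gamma\times_{G(k)}\tilde G(k)$ and let $\tilde\rho:\tilde\Gamma\to\tilde G(k)$ be the projection. If the space $\cT$ for $\tilde\rho$ is finite-dimensional, then so is the one for $\rhobar$.
\end{lemma}

\begin{proof}
We use the category $\cJ$ of $\tilde\Gamma$. We have $k[G^m]^G=(k[\tilde G^m]^{\tilde G})^{\mu^m}$. So the completed local ring for $G$ is the ring of invariants of the one for $\tilde G$ under the stabilizer $\Lambda\subseteq\mu^{r+n}$ of the residual point. This stabilizer consists of the $\chi:\FG(r+n)\to\mu$ for which $\chi\tilde\rho$ is conjugate to $\tilde\rho$. Such $\chi$ factor through the image of $\tilde\rho$. Hence $\Lambda$ is independent of $n$ and acts on the system. Apply Lemma \ref{forms} (2) and then (1).
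\end{proof}

\subsection{Centralizers and slices}

\begin{lemma}\label{components}
If $G$ is connected and $X\subseteq G$ is $G$-cr, then $\pi_0(Z_G(X))$ has order prime to $p$.
\end{lemma}

\begin{proof}
It suffices to show that every unipotent $u\in Z_G(X)(k)$ lies in the identity component. By \cite{BT} there is a parabolic $P\supseteq Z_G(u)(k)\supseteq X$ with $u\in R_u(P)$. Since $X$ lies in a Levi subgroup of $P$, we have $P=P_\lambda$ for a cocharacter $\lambda$ centralizing $X$. Then $\lambda(t)u\lambda(t)^{-1}$ tends to $1$ inside $Z_G(X)$.
\end{proof}

A \emph{logarithm} is a $Z$-equivariant morphism $\ell:G^0\to\g$ with $\ell(1)=0$ and $d\ell_1=\mathrm{id}$. We write $\exp$ for its formal inverse. We identify the tangent space of $G^r$ at $\bar h$ with $\g^r$ by right translation.

\begin{lemma}\label{slice}
Let $\ell$ be a logarithm.
\begin{enumerate}
\item If $\ell$ is $G^0$-equivariant, the pullback of $k[G^r\times\g^n]^{G^0}$ along $\ell$ is dense in $\widehat B_n$.
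\item If the tangent space of the orbit of $\bar h$ has a $Z$-stable complement $\n\subseteq\g^r$, then pullback along $(x,\eta)\mapsto((\exp(x_i)\bar h_i)_i,(\exp\eta_j)_j)$ gives $\widehat B_n\cong k[[\n\oplus\g^n]]^Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Luna's fundamental lemma in the form \cite[Theorem 3.14]{AHR}. Consider a representable morphism between quotient stacks of affine schemes by geometrically reductive groups. If it is \'etale at a closed point, sends it to a closed point and induces an isomorphism of stabilizers there, then it is \'etale at the corresponding point of the GIT quotient. For (1) apply this to $G^r\times(G^0)^n\to G^r\times\g^n$.

For (2) let $S\subseteq\prod G^0\bar h_i$ be the preimage of $\n$ under $(g_i)\mapsto(\ell(g_i\bar h_i^{-1}))$. It is $Z$-stable, smooth at $\bar h$ and transversal to the orbit. The group $Z$ is geometrically reductive because the orbit is closed. Apply the lemma to the maps from $[S\times(G^0)^n/Z]$ to $[G^{r+n}/G^0]$ and to $[(\n\oplus\g^n)/Z]$.
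\end{proof}

In case (2) the rings $k[[\n\oplus\g^n]]$ form a system with $Z$-action. A morphism of $\cJ$ given by words $w_j$ fixes $x$ and sends $\eta_j$ to $\ell(w_j(\exp(x)\bar h,\exp\eta))$.

\section{Noetherianity for generalized reductive groups}\label{secgeneral}

The next proof refines the reduction to free groups introduced in \cite{PQ}.

\begin{theorem}\label{JH}
If all Jordan--H\"older factors of $\g$ are $H^1$-finite, then $\Rps$ is noetherian.
\end{theorem}

\begin{proof}
We may assume that $\rhobar$ is defined over $\kappa$. Let $\Sigma$ be the set of simple subquotients of $\g$ as an $\F_p[\Delta]$-module. Let $\Pi$ be a profinite group mapping onto $\Delta$ with kernel $K_\Pi$. Call an open normal subgroup $U\subseteq K_\Pi$ of $\Pi$ \emph{admissible} if $K_\Pi/U$ has a $\Pi$-stable filtration with quotients in $\Sigma$. Admissibility is preserved by finite intersections and by preimages under maps over $\Delta$. So the intersection $N(\Pi)$ of all admissible subgroups is functorial in $\Pi$. By compactness, all open normal subgroups between $N(\Pi)$ and $K_\Pi$ are admissible.

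Let $\Theta^u$ be the universal deformation of $\Thetabar$. Let $F\to\Gamma$ be a map from a finitely generated free profinite group which is onto $\Delta$. The congruence filtration has quotients which are sums of copies of $\Lie G_\kappa$, so the universal framed deformation of $\rhobar|_F$ kills $N(F)$. By \cite[Corollary 4.3]{PQ} the pseudodeformation ring of $F$ embeds into its framed deformation ring. Hence $N(F)\subseteq\ker(\Theta^u|_F)$. We may enlarge $F$ so that its image contains any given finite subset of $\Gamma$. By functoriality it follows that $N(F)$ maps into $\ker\Theta^u$.

Let $U$ be open and normal in $\Gamma$ with $K\cap\ker\Theta^u\subseteq U\subseteq K$, and choose $F$ mapping onto $\Gamma/U$. The preimage of $U$ contains $N(F)$, so $U$ is admissible. As $\ker\Theta^u$ is closed, it contains $N(\Gamma)$. By \cite[Lemma 3.11]{Qua} we may therefore assume $N(\Gamma)=1$.

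Now $K$ is pro-$p$ and all simple quotients of the $\F_p[\Delta]$-module $K/\Phi(K)$ lie in $\Sigma$. For $S\in\Sigma$ the module $S\otimes k$ is a sum of Galois conjugates of a Jordan--H\"older factor of $\g$, so $\Hom_\Gamma(K,S)$ is finite. Thus $K/\Phi(K)$ has finite head and is finite. Hence $\Gamma$ is topologically finitely generated and \cite[Theorem 5.7]{Qua} applies.
\end{proof}

\begin{theorem}\label{linred}
If \eqref{fin} holds and $Z$ is linearly reductive, then $\Rps$ is noetherian. If $G$ is connected and $\Delta$ lies in no proper parabolic subgroup, then $Z$ is linearly reductive.
\end{theorem}

\begin{proof}
Linear reductivity provides a logarithm and a complement $\n$. Let $A$ be the colimit of the system $k[[\n\oplus\g^n]]$. By Nagata's theorem $Z^0$ is diagonalizable and $c=|\pi_0(Z)|$ is prime to $p$. The coordinates of $\n\oplus\g^n$ have $Z^0$-weights in a finite set independent of $n$. So there is a $b$, independent of $n$, such that every monomial of weight zero is a product of monomials of weight zero and degree at most $b$. By Lemma \ref{forms} (2) and projection to weight zero, $\cT$ embeds into the continuous forms on $A/\MM^{2bc}$.

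A continuous form $\lambda$ on $A/\MM^2$ which kills $1$ and the coordinates of $\n$ is determined by the map $K\to\g$, $y\mapsto\lambda(\eta_1(y))$. This map is a $\Gamma$-equivariant homomorphism, because $d\ell_1=\mathrm{id}$. The first claim follows from \eqref{fin} and Lemma \ref{forms} (1).

The stabilizer of a nonzero nilpotent element of $\g$ lies in a proper parabolic \cite{Kem}. So in the second situation $\Lie Z=\g^\Delta$ contains no such element. Then $Z^0$ contains no $\alpha_p$ and is diagonalizable \cite[IV, \S3, 3.7]{DG}. Conclude by Lemma \ref{components}.
\end{proof}

\section{Noetherianity for classical groups}\label{secclassical}

\begin{theorem}\label{classical}
Assume \eqref{fin}. Then $\dim\cT<\infty$ in each of the following cases.
\begin{enumerate}
\item[(a)] $G$ is a spin group and $p>2$.
\item[(b)] $G$ is connected and $G^{\der}$ is a product of special linear and symplectic groups.
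\end{enumerate}
\end{theorem}

\begin{proof}
If $\g^\Delta=0$, then $Z$ is finite \'etale of order prime to $p$ and Theorem \ref{linred} applies. So we assume that the trivial module is $H^1$-finite. Let $\mathfrak a\subset B$ be generated by $\m^2$ and the elements $\chi(\gamma)-\chi(\rhobar(\gamma))$ for characters $\chi$ of $G$. For $D\in\cT$ the map $\gamma\mapsto D(\chi(\gamma))/\chi(\rhobar(\gamma))$ is additive. Hence the forms killing $\mathfrak a$ have finite codimension in $\cT$. We show that for suitable $h$ such a form is zero if it vanishes on $H$.

Let $V$ be the natural module of a simple factor of $G^{\der}$, extended to a representation $\iota$ of $G$. It is semisimple for $\Delta$. Indeed, a simple submodule is either nondegenerate or has a parabolic stabilizer, and in both cases it has a complement. Let
$$\cE=\colim_{\FG(m)\to\Gamma}(k[G^m]\otimes\End V)^G.$$
This is a $B$-algebra with a homomorphism $\iota:k[\Gamma]\to\cE$. Put $I=\iota^{-1}(\mathfrak a\cE)$ and let $J\supseteq I$ be the kernel of the residual action $k[\Gamma]\to\End V$, $s\mapsto\bar s$. For $s\in J$ the non-leading coefficients of the characteristic polynomial of $\iota(s)$ lie in $\m$, so $s^{2\dim V}\in I$.

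\underline{Claim A.} There is an $H^1$-finite submodule $N\subseteq\End V$ such that every derivation $\partial:k[\Gamma]/I\to\End V$ satisfies $\partial(K)\subseteq N$.

For a special linear factor take $N=\End V$, an extension of $k$ by $\mathfrak{sl}(V)$. Otherwise put $\varepsilon=1$ in the symplectic and $\varepsilon=-1$ in the orthogonal case. Use the form to identify $\End V$ with $V\otimes V$, twisted by the inverse of the similitude character $\nu$. Let $\tau$ be the flip. The adjoint is $X^*=-\varepsilon\tau X$, and $aXb^*=(a\otimes b)X$. The Lie algebra of the factor is $\mathfrak s=\ker(\tau-\varepsilon)$, and $X+\varepsilon X^*$ lies in $\operatorname{im}(1-\tau)\cong\Lambda^2V$. Define $\gamma^*=\nu(\rhobar(\gamma))\gamma^{-1}$ on $k[\Gamma]$. Then $\iota(s^*)\equiv\iota(s)^*$ modulo $\mathfrak a\cE$.

Write $V=\bigoplus V_i$ with $V_i$ simple. Let $N=\bigoplus N_{ij}$, where $N_{ii}=(V_i\otimes V_i)\cap\mathfrak s$ if $V_i$ has multiplicity one, and $N_{ij}=V_i\otimes V_j$ in all other cases. For $i\ne j$ the map $1+\varepsilon\tau$ embeds $V_i\otimes V_j$ into $\mathfrak s$. If $V_i$ is repeated, then $V_i\otimes V_i\cong V_i\otimes V_j$ for some $j\neq i$. So $N$ is $H^1$-finite.

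Let $V_i$ have multiplicity one. Choose $e\in k[\Gamma]$ such that $\bar e$ is an idempotent with image a line $kv\subseteq V_i$. Then $\Lambda^2\bar e=0$. Apply the Cayley--Hamilton theorem to $\Lambda^2\iota(e)$. After replacing $e$ by a power we obtain
$$e(s+\varepsilon s^*)e^*\in I\qquad\text{for all }s\in k[\Gamma].$$
Take $s=a(y-1)b^*$ with $y\in K$ and $a,b\in k[\Gamma]$, and apply $\partial$. This gives
$$(\bar e\bar a\otimes\bar e\bar b-\varepsilon\,\bar e\bar b\otimes\bar e\bar a)\,\partial(y)=0.$$
Here $\bar e\bar a$ and $\bar e\bar b$ run through all linear maps $V\to V_i\to kv$. So the $(i,i)$-component of $\partial(y)$ lies in $\mathfrak s$. \hfill$\Diamond$

Choose $h$ satisfying \eqref{detect} for the modules $N$ of all factors. For an open normal subgroup $U\subseteq K$ of $\Gamma$ let $I_U$ be the kernel of $k[\Gamma]\to k[\Gamma/U]$.

\underline{Claim B.} $k[\Gamma]=k[H]+I+I_U$.

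The algebra $E=k[\Gamma]/(I+I_U)$ is finite-dimensional. The image $\bar J$ of $J$ is a nil ideal with semisimple quotient, so it is the radical. The image $E'$ of $k[H]$ maps onto $E/\bar J$. If $E'\ne E$, then $E/(E'+\bar J^2)$ is a nonzero $E/\bar J$-bimodule and the projection to it is a derivation. Every simple bimodule embeds into $\End V$. We obtain a nonzero derivation $E\to\End V$ vanishing on $H$. Its restriction to $K$ is a nonzero equivariant homomorphism. This contradicts Claim A and \eqref{detect}. \hfill$\Diamond$

Let $D\in\cT$ kill $\mathfrak a$ and vanish on $H$. Let $\phi\in k[G^r\times(\End V)^n]^G$. For $s\in k[\Gamma]^n$ we have an element $\phi(h,\iota(s))\in B$, whose class modulo $\mathfrak a$ depends only on $s$ modulo $I$. Write $s_j=\sum_ia_{ij}\gamma_i$. Then $\phi(h,\iota(s))$ is a polynomial in the $a_{ij}$. Its coefficients are values of finitely many fixed invariants, the polarizations of $\phi$, at $h$ and at most $\deg\phi$ of the $\gamma_i$. By continuity there is a $U$ such that $D(\phi(h,\iota(s)))$ depends only on $s$ modulo $I_U$. Claim B now gives
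\begin{equation}\label{vanish}
D(\phi(h,\iota(s)))=0\qquad\text{for all $\phi$ and $s$.}
\end{equation}

In case (a), $\ell(g)=\frac12(\iota(g)-\iota(g)^*)$ is a $G$-equivariant logarithm. So $D=0$ by \eqref{vanish} and Lemma \ref{slice} (1).

In case (b), put $G'=G^{\der}$. By the theorems of Donkin and Zubkov \cite[Theorems 4.6 and 4.8]{Qua}, in every characteristic $k[G'^m]^{G'}$ is spanned by monomials in the coefficients of characteristic polynomials of words acting on the modules $V$. These monomials are weight vectors for $Z(G')^m$ and extend to $G^m$. If $S$ is the maximal central torus, then $k[G^m]^G=(k[G'^m]^{G'}\otimes k[S^m])^{(G'\cap S)^m}$. This is spanned by the extended monomials multiplied by characters of $G^m$. So again $D=0$.
\end{proof}

\section{Noetherianity for exceptional groups}\label{secexceptional}

In Sections \ref{secnakayama} and \ref{secadjoint}, $G$ is simply connected and simple of exceptional type and $p$ is good, that is $p\ge5$, and $p\ge7$ for $E_8$. The Killing form is then nondegenerate, and $Z$ is smooth \cite[Theorem 1.2]{BMRT}. We consider the following condition.
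\begin{itemize}
\item[$(\star)$] The $\Delta\times Z^0$-module $\g$ is a direct sum of outer tensor products $P\boxtimes M$, for each of which $P$ is semisimple or $\dim M<p$.
\end{itemize}

\subsection{A Nakayama lemma for covariants}\label{secnakayama}

The first lemma is the Casimir argument of Whitehead's lemma. It makes the formal group law a sum of multilinear operations.

\begin{lemma}\label{casimir}
There are a $G$-equivariant logarithm $\ell$, linear in $u=\Ad(g)-1$, and a $G$-equivariant bilinear map $q:\End\g\times\End\g\to\End\g$ such that $u=\ad\ell(g)+q(u,u)$.
\end{lemma}

\begin{proof}
Let $(\xi_i),(\xi^i)$ be dual bases for the Killing form, so that $\sum\ad\xi_i\ad\xi^i=1$. Since $1+u$ preserves the bracket,
$$u[\xi^i,a]=[u\xi^i,a]+[\xi^i,ua]+[u\xi^i,ua].$$
Apply $\ad\xi_i$ and sum. The invariance of $\sum\xi_i\otimes\xi^i$ and the Jacobi identity give
$$ua=[\ell(g),a]-\sum[\xi_i,[u\xi^i,ua]],\qquad \ell(g):=\sum[u\xi^i,\xi_i].$$
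Differentiating at $g=1$ shows $d\ell_1=\mathrm{id}$.
\end{proof}

\begin{proposition}\label{nakayama}
If \eqref{fin} and $(\star)$ hold, then $\dim\cT<\infty$.
\end{proposition}

\begin{proof}
By \cite[Theorem 1.1]{PQ}, replacing $K$ by its maximal pro-$p$ quotient does not change $\Rps$. It does not change $\Hom_\Gamma(K,\g)$ either, so assume that $K$ is pro-$p$. Choose $h$ satisfying \eqref{detect} for $N=\g$. Let $D\in\cT$ vanish on $H$. We show that $D=0$.

The tangent space of the orbit of $\bar h$ is the image of $(1-\bar h_i)_i:\g\to\g^r$. By $(\star)$ it is a sum of subspaces $P'\otimes M\subseteq P^r\otimes M$. So it has a $Z^0$-stable complement, and by Lemma \ref{components} a $Z$-stable complement $\n$. For a $Z^0$-module $N$ put
$$C(N)=\colim_{\cJ}\,(k[[\n\oplus\g^n]]\otimes N)^{Z^0},$$
and let $C_+(N)$ be the part without constant term. Put $\m_0=C_+(k)$. By Lemmas \ref{slice} and \ref{forms}, $D$ extends by averaging to a continuous form on $C(k)$. This form kills a power $\m_0^t$ and the image of $k[[\n]]^{Z^0}$. Let $\cL_0\subseteq C_+(\g)$ consist of the covariants which involve only $x\in\n$. It contains the components $x_1,\dots,x_r$. For $y\in K$ we write $\ell(y)$ for $\eta_1(y)\in C_+(\g)$.

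An \emph{operation} of arity $s\ge1$ is a $Z^0$-equivariant multilinear map $\g^s\to\g$. Operations act on $C_+(\g)$, preserve $\cL_0$ and can be composed. Give $C_+(\g)$ the coarsest topology for which all maps
$$c\mapsto D(\phi(c,c_2,\dots,c_s)),\qquad\phi\in k[\g^s]^{Z^0},\ c_i\in C_+(\g),$$
are locally constant. It has the following properties.
\begin{enumerate}
\item[(i)] Addition and all operations are continuous in each variable separately. So the closure of a subspace is a subspace, and closure preserves stability under operations.
\item[(ii)] The map $\ell:K\to C_+(\g)$ is continuous, because $D$ is.
\item[(iii)] The closure of $0$ contains $\m_0^tC(\g)$. For fixed $n$ the covariants form a finite module over the invariants. So this closure contains every covariant on $\n\oplus\g^n$ of sufficiently high order.
\end{enumerate}
Iterating Lemma \ref{casimir} expresses $\Ad(\exp\eta)-1$ as a formal sum of equivariant multilinear maps evaluated at $\eta$. Hence for $y,y'\in K$ and $v\in H$,
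\begin{equation}\label{bch}
\ell(yy')=\ell(y)+\ell(y')+\cdots,\qquad \ell(vyv^{-1})=\rhobar(v)\ell(y)+\cdots,
\end{equation}
where the dots are formal sums of operations of arity at least two applied to $\ell(y)$, $\ell(y')$ and the $x_i$. These sums converge by (iii).

Let $\cL$ be the smallest closed subspace which is stable under operations and contains $\cL_0$ and $\ell(K)$. It suffices to prove $\cL=\overline{\cL_0}$. Indeed, $D(\phi(x,c_1,\dots,c_n))$ vanishes for every invariant polynomial $\phi$ if all $c_j$ lie in $\cL_0$. By continuity, one variable at a time, it then vanishes for $c_j=\ell(y_j)$. This means $D=0$.

By $(\star)$ we can write $\g=\g_1\oplus\g_2$ as $\Delta\times Z^0$-modules, where $\g_1$ is $\Delta$-semisimple and $\g_2$ is a direct sum of $Z^0$-modules of dimension less than $p$. Let $e_1,e_2$ be the projections.

\underline{Claim A.} $\cL$ equals the smallest closed subspace $\cL'$ which is stable under operations and contains $\cL_0$ and $e_2\cL$.

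By (ii) and \eqref{bch}, $K'=\{y\in K:\ell(y)\in\cL'\}$ is a closed subgroup normalized by $H$. It contains $K\cap H$. Suppose $K'\ne K$. Then $K/K'\Phi(K)$ has a simple $\F_p[\Delta]$-quotient $S$. By \eqref{detect}, $S$ does not embed into $\g_1$. So some $\alpha\in\F_p[\Delta]$ acts as $1$ on $S$ and as $0$ on $\g_1$. Write $\alpha=\sum\rhobar(v_j)$ with $v_j\in H$. Choose $y_0\in K$ with nonzero image in $S$ and define $y_{m+1}=\prod_jv_jy_mv_j^{-1}$. All $y_m$ have the same image in $S$.

Regard the $\ell(y_m)$ as power series in $x$ and $\ell(y_0)$. By \eqref{bch}, $e_1\ell(y_{m+1})$ is a sum of operations of arity at least two in $x_i$ and $\ell(y_m)$. By induction, $\ell(y_m)$ agrees up to terms of order greater than $m$ with a finite sum of operations in the $x_i$ and the $e_2\ell(y_j)$, $j\le m$. By (iii), $y_m\in K'$ for large $m$. This is a contradiction. \hfill$\Diamond$

\underline{Claim B.} $\cL$ equals the closed span $\cL''$ of $\cL_0$ and of the values on $\cL$ of operations of arity at least two.

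The subspace $\cL''$ is stable under operations. By \eqref{bch}, $\ell$ induces a $\Gamma$-equivariant homomorphism $K\to\cL/\cL''$. Its kernel is closed and contains $K\cap H$. So its image $W$ is a profinite $\F_p[\Delta]$-module, and by \eqref{detect} there is no nonzero continuous $\Delta$-map $W\to\g$.

There is no nonzero abstract one either. To see this, note that $\g$ is a direct sum of copies of a finite module $Q$. Write $W=U^*$ with $U$ discrete and $*$ the $\F_p$-linear dual. The continuous $\Delta$-maps $W\to Q$ form $\Hom_\Delta(Q^*,U)$. The abstract ones form $\Hom_\Delta(Q^*,U^{**})=\Hom_\Delta(Q^*,U)^{**}$.

On the other hand, $\cL/\cL''$ is a module over $\End_{Z^0}(\g)$. By $(\star)$, $\Delta$ acts through the semisimple subalgebra $\prod\End(P)$. So $\cL/\cL''$ is a direct sum of copies of the modules $P$, each of which embeds into $\g$. Hence $W=0$. \hfill$\Diamond$

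\underline{Claim C.} Put $\cN=C_+(\End\g_2)$. Then $\cN^d\subseteq\m_0^tC(\End\g_2)$ for large $d$.

Write $\g_2=\bigoplus M_j$ with $m_j=\dim M_j<p$. By Cayley--Hamilton, the image of $C_+(\End M_j)$ modulo $\m_0C(\End M_j)$ satisfies the identity $c^{m_j}=0$. In characteristic $p>m$, an associative algebra satisfying $c^m=0$ is nilpotent \cite{Hig}. Decompose $\cN=\bigoplus C_+(\Hom(M_i,M_j))$. A long composable product of such components passes many times through one index $j$. So it contains a long product of elements of $C_+(\End M_j)$. Thus a power of $\cN$ lies in $\m_0C(\End\g_2)$, and we raise this inclusion to the $t$-th power. \hfill$\Diamond$

Put $X_d=\cN^dC_+(\g_2)$. We show $e_2\cL\subseteq\overline{\cL_0+X_d}$ by induction, the case $d=0$ being clear. By Claims A and B, $\cL$ is the closed span of $\cL_0$ and of elements $\psi(c_1,\dots,c_s)$, where $\psi$ is an operation of arity $s\ge2$ and $c_i\in\cL_0\cup e_2\cL$. By (i) and the induction hypothesis, $\cL$ is contained in the analogous closed span with $c_i\in\cL_0\cup X_d$. If all $c_i$ lie in $\cL_0$, so does $e_2\psi(c_1,\dots,c_s)$. If some $c_i$ lies in $X_d$, then $e_2\psi(c_1,\dots,c_s)$ is obtained by applying an element of $\cN$ to $c_i$, so it lies in $X_{d+1}$. This completes the induction.

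By Claim C and (iii) we get $e_2\cL\subseteq\overline{\cL_0}$. Claim A now gives $\cL=\overline{\cL_0}$.
\end{proof}

\subsection{The adjoint module}\label{secadjoint}
For a connected reductive group $L$ and an $L$-module $N$, let $n_L(N)$ be the largest value on a weight of $N$ of the sum of the positive coroots. Serre proved that if $n_L(N)<p$, then every $L$-cr subgroup, in particular $L$, acts semisimply on $N$ \cite[Th\'eor\`eme 5.4]{Ser}. We also use that an $L$-module whose dominant weights lie in the closed lowest alcove is a sum of simple Weyl modules \cite[II.5.6, II.6.17]{Jan}. This applies when $n_L(N)<p$.

\begin{proposition}\label{star}
Condition $(\star)$ holds for $G_2$, $F_4$, $E_6$ if $p\ge5$, and for $E_7$, $E_8$ if $p\ge11$.
\end{proposition}

\begin{proof}
Consider the embeddings $E_7\subset E_8$, $F_4\subset E_6$ and $G_2\subset D_4\subset E_6$. In each case $\Delta$ is completely reducible in the larger group and $\g$ is a direct summand of its Lie algebra. Outer tensor products of indecomposable modules are indecomposable. So by Krull--Schmidt, $(\star)$ passes to summands and to subgroups of $Z^0$. It remains to treat $E_8$ and $E_6$. We put $p_0=11$ and $p_0=5$ respectively.

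Let $S$ be a maximal torus of $Z^0$ and $L=Z_G(S)$. Then $L$ is a Levi subgroup with connected center $S$, and $\Delta$ is $L$-cr. Let $\g=\bigoplus\g_\lambda$ be the decomposition into $S$-weights. Call $\lambda$ \emph{large} if $n_L(\g_\lambda)\ge p_0$. All other $\g_\lambda$ are $\Delta$-semisimple. If $\g$ is $\Delta$-semisimple or $Z^0$ is trivial, then $(\star)$ is clear. If $\g$ is $Z^0$-semisimple, then $\g=\bigoplus P\boxtimes M$ with $M$ simple, and $P$ is a summand of $\g_\lambda$ for every weight $\lambda$ of $M$. In that case we only have to bound $\dim M$ when all weights of $M$ are large.

For $\lambda\ne0$ the weights of $\g_\lambda$ are minuscule or zero on each factor of $L$, because $G$ is simply laced. Factors $A_1,A_2,A_3,A_4,A_5,D_4$ thus contribute at most $1,2,4,6,9,6$ to $n_L(\g_\lambda)$. Also $n_L(\g_0)$ is twice the largest height of a root of $L$. A Levi subgroup of $E_8$ containing neither $D_5$ nor $A_6$ has its diagram inside $A_5A_1$, $A_4A_3$, $A_4A_2A_1$ or $D_4A_2$. So it has no large weight. The same holds for a Levi subgroup of $E_6$ which contains no $A_3$ and is not $A_2A_2A_1$.

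The table lists the remaining proper Levi subgroups. Here $m$ is the sum of the coefficients of the highest root at the simple roots outside $L$, for a suitable standard representative. The last column gives the minuscule modules $\g_\lambda$, $\lambda\neq 0$, by their dimensions. The number of weights $\lambda$ is in parentheses, and the large ones are in bold.
$$\begin{array}{c|c|c|l}
G&L&m&\g_\lambda\\ \hline
E_8&E_7,D_7,A_7,E_6A_1,A_6A_1,D_5A_2&\le4&\\
&E_6&5&\mathbf{27}\,(6),\ 1\,(6)\\
&D_6&4&\mathbf{32}\,(4),\ 12\,(4),\ 1\,(4)\\
&A_6&5&\mathbf{35}\,(2),\ 21\,(4),\ 7\,(6),\ 1\,(2)\\
&D_5A_1&5&\mathbf{16{\otimes}2}\,(2),\ 16\,(4),\ 10{\otimes}2\,(2),\ 10\,(2),\ 2\,(4),\ 1\,(2)\\
&D_5&&16\,(8),\ 10\,(6),\ 1\,(12)\\ \hline
E_6&D_5&1&\mathbf{16}\,(2)\\
&A_5&2&\mathbf{20}\,(2),\ 1\,(2)\\
&A_4A_1&2&\mathbf{10{\otimes}2}\,(2),\ 5\,(2)\\
&A_2A_2A_1&3&\mathbf{3{\otimes}3{\otimes}2}\,(2),\ 3{\otimes}3\,(2),\ 2\,(2)\\
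&D_4&2&\mathbf{8}\,(6)\\
&A_4,\ A_3A_1&&\\
&A_3&&6\,(4),\ 4\,(8),\ 1\,(4)
\end{array}$$

We have
\begin{equation}\label{height}
n_{Z^0}(\g)\le2m.
\end{equation}
Indeed, summing the coefficients outside $L$ gives each nonzero weight a nonzero integer \emph{level} of absolute value at most $m$. The roots of $Z^0$ of positive level form a positive system. If $\lambda$ is dominant and $w_0$ is the longest Weyl element of $Z^0$, then $\lambda-w_0\lambda$ is a sum of $\langle\lambda,2\rho^\vee\rangle$ simple roots. Each has level at least one, and \eqref{height} follows.

We first treat the rows without an entry $m$. For $D_5\subset E_8$ and $A_3,A_4,A_3A_1\subset E_6$, the roots orthogonal to $L$ form a system of type $D_3,D_2,A_1,A_1$. They are roots of $Z^0$ and have maximal length among the weights. The Weyl group of $Z^0$ embeds into $N_G(L)/L$, which is the Weyl group of $B_3,B_2,A_1,A_1$ respectively \cite{How}. In the last two cases $Z^0$ therefore has type $A_1$ and $n_{Z^0}(\g)=2$. So $\g$ is $Z^0$-semisimple with all $\dim M\le3$. In the first two cases $Z^0$ has type $D_l$ or $B_l$, with $l=3$ or $l=2$. On its derived group the weights of $\g$ are $0$, $\pm\epsilon_i\pm\epsilon_j$, $\pm\epsilon_i$ and $\frac12\sum\pm\epsilon_i$. The dominant ones lie in the closed lowest alcove, as $p\ge2l+1$. Only the weight $0$ is large. So $(\star)$ holds.

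In the other rows for $E_8$, \eqref{height} shows that $\g$ is $Z^0$-semisimple. In the first row $Z^0$ has rank one, so $\dim M\le2m+1\le9$. In the next four rows $Z^0$ has rank two and at most six nonzero weights are large. In rank two a Weyl module with at most six nonzero weights has dimension at most $8$.

For $D_4\subset E_6$, $\g$ is $Z^0$-semisimple by \eqref{height}. By triality each $\g_\lambda$ with $\lambda\neq0$ is a natural orthogonal module. It is $\Delta$-semisimple by the argument in Theorem \ref{classical}. So $P$ is semisimple unless $M$ is trivial.

In the first four rows for $E_6$, $Z^0$ has rank one and at most three weights are large. So $(\star)$ holds if $n_{Z^0}(\g)<p$. By \eqref{height} this leaves only the case where $p=5$, $L=A_2A_2A_1$ and $Z^0$ has a root of level one. The levels $0,1,2,3$ have dimensions $20,18,9,2$. So $\g$ has $Z^0$-character $2\chi(6)+7\chi(4)+9\chi(2)+2\chi(0)$ in terms of Weyl characters. For $p=5$ the constituents of $\chi(6)$ have highest weights $6$ and $2$. Hence $\dim\g^{Z^0}\le2$. The reductive group $Z_G(Z^0)\supseteq\Delta$ then has a torus as identity component. By Lemma \ref{components}, $|\Delta|$ is prime to $p$, and $\g$ is $\Delta$-semisimple.
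\end{proof}

\subsection{$G_2$ in characteristic $3$}

\begin{proposition}\label{G2}
If $G=G_2$, $p=3$ and \eqref{fin} holds, then $\dim\cT<\infty$.
\end{proposition}

\begin{proof}
Let $L$ be a Levi subgroup in which $\Delta$ is irreducible. If $L=G$, apply Theorem \ref{linred}. If $L$ is a torus or has long roots, then $n_L(\g)\le2$. So $\g$ is semisimple and Theorem \ref{JH} applies.

Otherwise $L\cong\GL_2$ has short roots. In the grading by levels, $\g_0=\mathfrak{gl}_2$ is $\Delta$-semisimple and $\g_{\pm2}=\det^{\pm1}$. The composition factors of $\g_{\pm1}$ are twists by characters of the natural module $U$ and of its Frobenius twist $U^{(1)}$. If $\det(\Delta)\ne1$, then $\dim\g^\Delta=1$. So $Z^0$ is the center of $L$, and Lemma \ref{components} and Theorem \ref{linred} apply. If $\Delta\subseteq\SL_2$, then $U$ and $U^{(1)}$ are Galois conjugate and one of them embeds into $\g$. So all Jordan--H\"older factors are $H^1$-finite and Theorem \ref{JH} applies.
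\end{proof}

\subsection{Proof of Theorem \ref{A}}\label{secproof}
Since $p\nmid|\pi_1(G^{\der})|$, there is a central isogeny of degree prime to $p$ onto $G$ from a group with simply connected derived group. Its simple factors of types other than $A$ and $C$ have centers of order prime to $p$. A further such isogeny splits them off as direct factors. Passing to $\tilde\Gamma$ does not change $\Hom_\Gamma(K,\g)$. By Lemma \ref{isogeny} we may thus assume that $G$ is a product of groups to which Theorem \ref{classical}, Propositions \ref{nakayama} and \ref{star}, or Proposition \ref{G2} apply. The invariants of a product are generated by those of the factors. So $\cT$ embeds into the sum of the corresponding spaces for the factors, and Lemma \ref{tangent} concludes the proof. \qed

\section{Non-noetherian rings at torsion primes}\label{sectorsion}

\subsection{The construction}
Let $G$ be split and connected over $\F_p$. Suppose that we are given the following data over $\F_p$.
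\begin{itemize}
\item A closed subgroup $Y\subseteq G$ which is a product of special linear groups and is normalized by a split maximal torus of $G$. We write $T$ for its maximal torus and $\mathfrak y$ for its Lie algebra.
\item A central subgroup $\mu\cong\mu_p$ of $Y$ which projects nontrivially to each factor.
\item A homomorphism $\SL_p\to G$ which centralizes $Y$ and maps the center of $\SL_p$ onto $\mu$.
\end{itemize}

\begin{lemma}\label{descent}
Put $\overline Y=Y/\mu$. Restriction maps $k[G^m]^G$ into $k[\overline Y{}^m]^{\overline Y}\subseteq k[Y^m]^Y$.
\end{lemma}

\begin{proof}
The algebra $k[\SL_p^m]^{\SL_p}$ is generated by the coefficients $\sigma_i$, $0<i<p$, of characteristic polynomials of words \cite[Theorem 4.6]{Qua}. For a scalar $\zeta$ we have $\sigma_i(\zeta)=\binom pi\zeta^i=0$. So every invariant is constant on the scheme $\mu_p^m$. For $f\in k[G^m]^G$ the function $f(y_1z_1,\dots,y_mz_m)$ lies in $k[Y^m]\otimes k[\SL_p^m]^{\SL_p}$. Hence $f|_{Y^m}$ is invariant under translation by $\mu^m$.
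\end{proof}

Restriction commutes with substitutions. So over a $k$-algebra every $\overline Y$-pseudocharacter gives a $G$-pseudocharacter. For $q=p^a$ put
$$\Delta=Y(\F_q),\qquad W=(\mathfrak y/\Lie\mu)(\F_q)\subseteq\Lie\overline Y,\qquad\Gamma=W^{\mathbb N}\rtimes\Delta,$$
and let $\rhobar:\Gamma\to\Delta\subseteq G(\F_q)$ be the projection.

\begin{proposition}\label{counter}
Assume the following.
\begin{enumerate}
\item For each root $\alpha$ of $Y$, the $T$-weight $\alpha$ has multiplicity one in $\g$, and no $p^j\alpha$ with $0\ne j\in\mathbb Z$ is a $T$-weight of $\g$.
\item Some $f\in k[G^m]^G$ has $d(f|_{Y^m})\neq0$.
\end{enumerate}
Then for sufficiently divisible $a$ the representation $\rhobar$ is $G$-cr, \eqref{fin} holds, and $\dim\cT=\infty$.
\end{proposition}

\begin{proof}
The smallest Levi subgroup containing $Y$ and the given maximal torus has the same semisimple rank as $Y$. So $Y$ is irreducible in it, and hence $G$-cr. Choose a representation of $G$ in which every parabolic subgroup is the stabilizer of a line. For sufficiently divisible $a$ the groups $\Delta$ and $Y$ span the same algebra of endomorphisms. They then lie in the same parabolic and Levi subgroups. So $\Delta$ is $G$-cr.

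For \eqref{fin} it suffices to show $\Hom_{\F_p[\Delta]}(W,\g)=0$. The module $W\otimes_{\F_p}k$ is the sum of the Frobenius twists $W^{(j)}$, $0\le j<a$, of $\mathfrak y/\Lie\mu$. Since $Y$ is simply connected, $W^{(j)}$ is generated under $\Delta$ by the root vectors $e_\alpha$, which have weight $p^j\alpha$. Let $\varphi:W^{(j)}\to\g$ be nonzero. Then $p^j\alpha\equiv\lambda$ modulo $(q-1)X(T)$ for some $\alpha$ and some weight $\lambda$ of $\g$. For large $q$ this forces $p^j\alpha=\lambda$ if $j\le a/2$, and $\alpha=p^{a-j}\lambda$ if $j>a/2$.

By (1) we get $j=0$ and $\varphi(e_\alpha)=c_\alpha e_\alpha$. By equivariance under the Weyl group, $c_\alpha$ is constant on each factor. Thus on each factor of $\mathfrak y$ the map $\varphi$ is a scalar multiple of the inclusion into $\g$. It kills $\Lie\mu$, so all scalars are zero. This is a contradiction.

For $i\in\mathbb N$ define $\rho_i:\Gamma\to\overline Y(\F_q[\epsilon])$, where $\epsilon^2=0$, by $\rho_i(w,\delta)=(1+\epsilon w_i)\bar\delta$. By Lemma \ref{descent} it gives a continuous deformation of the $G$-pseudocharacter of $\rhobar$, hence some $D_i\in\cT$. The values of $D_i$ on $f$ are those of $d(f|_{Y^m})$ on the $\F_q$-rational tangent vectors. By (2), $D_i$ is nonzero on the $i$-th copy of $W\rtimes\Delta$ for sufficiently divisible $a$. It vanishes on the other copies. So the $D_i$ are linearly independent.
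\end{proof}

\subsection{Proof of Theorem \ref{B}}
By Lemma \ref{tangent} it suffices to provide the data. In case (1) we place them in a simple factor for which $p$ is a torsion prime. We will use the invariant
$$f_0(A,B)=\tr(A)\tr(B)\tr((AB)^{-1})$$
on $\SL_p^2$. It is not a $p$-th power, so $df_0\ne0$.

\emph{The group $(\SL_p\times\SL_p)/\mu_p$.} Let $Y$ be the first factor. The $T$-weights of $\g$ are zero and the roots of $Y$. The function $f_0$ descends to $\mathrm{PGL}_p^2$, and $\mathrm{PGL}_p$ is a quotient of $G$.

\emph{Type $\Spin_n$, $n\ge7$, $p=2$.} Use $\Spin_4\times\Spin_3\to\Spin_7\subseteq\Spin_n$, with $Y=\Spin_4=\SL_2\times\SL_2$, $\mu$ diagonal and $\Spin_3=\SL_2$. The roots $\pm\epsilon_1\pm\epsilon_2$ of $Y$ have multiplicity one, and the other weights are $\pm\epsilon_i$ and $0$. Extend the vector representation to $G$ and let $f$ be its trace. Its restriction to $Y$ is $\tr(A)\tr(B)+n-4$, which has nonzero differential.

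\emph{Types $F_4,E_6,E_7,E_8$.} We use the chain $F_4\subset E_6\subset E_7\subset E_8$ and the following subgroups, with $Y$ as first factor:
$$\begin{array}{ll}
p=2:&(\Spin_6\times\Spin_3)/\mu_2\subset\Spin_9\subset F_4,\\
p=3:&(\SL_3\times\SL_3)/\mu_3\subset F_4,\text{ the first factor having long roots},\\
p=5:&(\SL_5\times\SL_5)/\mu_5\subset E_8.
\end{array}$$
So $Y$ is $\SL_4$, $\SL_3$ or $\SL_5$, and its roots $\alpha$ are long roots of $G$. Every root $\beta\ne\alpha$ of $G$ has $\langle\beta,\alpha^\vee\rangle\le1$, and $\alpha\notin pX(T)$. This gives condition (1). It also shows that $\tr\Ad$ restricted to $T$ is not a $p$-th power, which gives (2).

\emph{Type $G_2$, $p=2$.} This is a direct factor of $G$. Realize it as the automorphism group of the split octonions $M_2\oplus M_2\mathbf j$. The group $(\SL_2\times\SL_2)/\mu_2$ acts by
$$(g,g'):x+y\mathbf j\mapsto gxg^{-1}+(g'yg^{-1})\mathbf j.$$
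Let $Y$ be the first factor, which has short roots. The summand of $\g$ with even $T$-weights satisfies condition (1). The summand with odd weights has weights $\pm1,\pm3$, each twice. So both of its composition factors are $U\otimes U^{(1)}$, where $U$ is the natural module. For $q\ge4$ this is a simple $\Delta$-module of dimension $4$. The $2$-dimensional modules $W^{(j)}$ therefore have no nonzero maps to the odd summand. The proof of \eqref{fin} in Proposition \ref{counter} applies to the even one.

It remains to verify (2). Let $(e_i),(e^i)$ be dual bases of the octonions for the nondegenerate form $\tr(xy)$, each vector lying in $M_2$ or in $M_2\mathbf j$. Put $t(x,y,z)=\tr((xy)z)$ and define the invariant
$$f(g_1,g_2,g_3)=\sum_{i,j,l}t(g_1e_i,g_2e_j,g_3e_l)\,t(e^l,e^j,e^i).$$
Restrict to $Y^3$ and split the sum according to which of $e_i,e_j,e_l$ lie in $M_2\mathbf j$. If one of them does, the partial sum is the trace of an endomorphism of $M_2\mathbf j$ commuting with the second factor $\SL_2$. Such an endomorphism has the form $X\otimes\mathrm{id}_2$, so its trace is zero. On $M_2$ we have $\sum\tr(e_lX)\tr(e^lX')=\tr(XX')$ and $\sum e_jXe^j=\tr(X)$. These identities give
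$$f(g_1,g_2,g_3)=f_0(g_1^{-1}g_2,\,g_2^{-1}g_3)\qquad\text{on }Y^3,$$
which has nonzero differential. \qed

\begin{thebibliography}{BHKT}

\bibitem[AHR]{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{The \'etale local structure of algebraic stacks}, arXiv:1912.06162.

\bibitem[BHKT]{BHKT} G.~B\"ockle, M.~Harris, C.~Khare and J.~A.~Thorne, \emph{$\hat G$-local systems on smooth projective curves are potentially automorphic}, Acta Math. 223 (2019), 1--111.

\bibitem[BMR]{BMR} M.~Bate, B.~Martin and G.~R\"ohrle, \emph{A geometric approach to complete reducibility}, Invent. Math. 161 (2005), 177--218.

\bibitem[BMRT]{BMRT} M.~Bate, B.~Martin, G.~R\"ohrle and R.~Tange, \emph{Complete reducibility and separability}, Trans. Amer. Math. Soc. 362 (2010), 4283--4311.

\bibitem[BR]{BR} P.~Bardsley and R.~W.~Richardson, \emph{\'Etale slices for algebraic transformation groups in characteristic $p$}, Proc. London Math. Soc. (3) 51 (1985), 295--317.

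\bibitem[BT]{BT} A.~Borel and J.~Tits, \emph{\'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs.~I}, Invent. Math. 12 (1971), 95--104.

\bibitem[Che]{Che} G.~Chenevier, \emph{The $p$-adic analytic space of pseudocharacters of a profinite group and pseudorepresentations over arbitrary rings}, in: Automorphic forms and Galois representations, Vol.~1, Cambridge Univ. Press, 2014, 221--285.

\bibitem[DG]{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques}, Masson, 1970.

\bibitem[Fog]{Fog} J.~Fogarty, \emph{On Noether's bound for polynomial invariants of a finite group}, Electron. Res. Announc. Amer. Math. Soc. 7 (2001), 5--7.

\bibitem[Hig]{Hig} G.~Higman, \emph{On a conjecture of Nagata}, Proc. Cambridge Philos. Soc. 52 (1956), 1--4.

\bibitem[How]{How} R.~B.~Howlett, \emph{Normalizers of parabolic subgroups of reflection groups}, J. London Math. Soc. (2) 21 (1980), 62--80.

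\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kem]{Kem} G.~R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. 108 (1978), 299--316.

\bibitem[Laf]{Laf} V.~Lafforgue, \emph{Chtoucas pour les groupes r\'eductifs et param\'etrisation de Langlands globale}, J. Amer. Math. Soc. 31 (2018), 719--891.

\bibitem[PQ]{PQ} V.~Pa\v{s}k\=unas and J.~Quast, \emph{Deformations of pseudocharacters and Mazur's finiteness condition}, arXiv:2506.10901.

\bibitem[Qua]{Qua} J.~Quast, \emph{Deformations of $G$-valued pseudocharacters}, arXiv:2310.14886, version dated March 28, 2024.

\bibitem[Ser]{Ser} J-P.~Serre, \emph{Compl\`ete r\'eductibilit\'e}, S\'eminaire Bourbaki, Exp.~932, Ast\'erisque 299 (2005), 195--217.

\bibitem[Ste]{Ste} R.~Steinberg, \emph{Torsion in reductive groups}, Adv. Math. 15 (1975), 63--92.

\bibitem[WE]{WE} C.~Wang-Erickson, \emph{Algebraic families of Galois representations and potentially semi-stable pseudodeformation rings}, Math. Ann. 371 (2018), 1615--1681.

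\end{thebibliography}

\end{document}
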